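\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\numberwithin{equation}{section}
\begin{document}

\title{Recurrence and transience criteria for stable-like Markov chains with an arbitrary index function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markov chains on $\ZZ$ which jump from $x$ to $x+j$ with probability proportional to $|j|^{-1-\alpha(x)}$, and more general chains of this type. No regularity of $\alpha(x)$ is assumed. We show that the Green function is the product of the Green function of a random walk and that of a second chain, whose index is $\alpha(x)-\inf\alpha$. This gives a necessary and sufficient condition for recurrence.

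If the index equals $\alpha<1$ on an arbitrary set $A$ and $\beta\geq1$ elsewhere, then the chain is transient if and only if the hitting time of $A$ by an explicit symmetric random walk of index $\beta-\alpha$ has a finite moment of order $(\beta-1)/(\beta-\alpha)$ (a logarithmic moment if $\beta=1$). The known threshold $\alpha+\beta=2$ is the case of a half-line. It also follows that raising the index can make a recurrent chain transient.

If $\alpha(x)$ is any stationary ergodic sequence, then the chain is recurrent if and only if $\alpha(0)\geq1$ almost surely.
\end{abstract}

\section{Introduction}

By the Chung--Fuchs criterion, an irreducible random walk on $\ZZ$ with symmetric jump law $\mu$ is recurrent exactly when $1/(1-\hat\mu)$ is not integrable near the origin (see \cite[Section 8]{spitzer}). If $\mu(j)$ is comparable with $|j|^{-1-\alpha}$, this means $\alpha\geq1$. We ask what replaces this criterion when the index depends on the position.

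Let $\{f_x\}_{x\in\ZZ}$ be symmetric probability functions on $\ZZ$, and let $X=\{X_n\}_{n\geq0}$ be the Markov chain with transition kernel $P(x,y):=f_x(y-x)$. The basic example is the \emph{stable-like chain} given by
\begin{equation}\label{eq:power}
f_x(j)=c(x)|j|^{-1-\alpha(x)},\qquad j\neq0,\qquad f_x(0)=0,
\end{equation}
where $\alpha:\ZZ\to(0,\infty)$ and $c(x)$ is the normalizing constant. Such chains are in general neither translation invariant nor reversible.

For the analogous chains on $\R$, Sandri\'c \cite{san1} proved recurrence when $\liminf_{|x|\to\infty}\alpha(x)>1$ and transience when $\limsup_{|x|\to\infty}\alpha(x)<1$. In \cite{san2} he found exact criteria in two cases in which $\alpha(x)$ crosses the value $1$. If the index is $\alpha$ on one half-line and $\beta$ on the other, the chain is recurrent if and only if $\alpha+\beta\geq2$. If the index is periodic and attains its minimum on a set of positive measure, the chain is recurrent if and only if this minimum is at least $1$.

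Both results rest on continuous-time theorems, due to B\"ottcher \cite{bottcher} and Franke \cite{franke}, respectively. The first case is an instance of the oscillating random walk of Kemperman \cite{kemperman}, studied further in \cite{rf,mpw,bremont}. The methods of these papers (Wiener--Hopf factorization, overshoot chains, explicit Lyapunov functions and periodic homogenization) depend on the special shape of the level sets of the index. We know of no published criterion in which these sets may be arbitrary.

We allow any dependence on $x$, and instead impose conditions on the shape of the jump laws. We fix a symmetric probability function $\mu$ on $\ZZ$ and assume:
\begin{description}
\item[(C1)] $\mu(j)\asymp j^{-1-\alpha_0}$ on $\N$ for some $\alpha_0\in(0,2)$, and $\mu(j)^2\leq\mu(j-1)\mu(j+1)$ for $j\geq2$;
\item[(C2)] for every $x$, we have $f_x(1)>0$ and $j\mapsto f_x(j)/\mu(j)$ is non-increasing on $\N$.
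\end{description}
These conditions hold for \eqref{eq:power} whenever $\inf\alpha>0$: take for $\mu$ the power law with any index $\alpha_0\leq\inf\alpha$, $\alpha_0<2$. They also allow some or all of the $f_x$ to be the law of a simple random walk step. By (C2), $X$ is irreducible.

We prove in Lemma \ref{l:quot} that the quotient of the two symbols is again the symbol of a Markov generator:
\begin{equation}\label{eq:quot}
\frac{1-\hat f_x(\xi)}{1-\hat\mu(\xi)}=\kappa_x+\sum_{j\neq0}(1-\cos j\xi)\,r_x(j),
\end{equation}
where $\kappa_x\geq0$, $r_x(j)=r_x(-j)\geq0$, and $\kappa_x+\sum_jr_x(j)$ is bounded in $x$. Let $Y$ be the continuous-time chain which at $x$ is killed at rate $\kappa_x$ and jumps to $x+j$ at rate $r_x(j)$. We call $Y$ the \emph{quotient chain}. In the case \eqref{eq:power} with $\alpha(x)<2$, the symbol \eqref{eq:quot} is of order $|\xi|^{\alpha(x)-\alpha_0}$, and $Y$ is killed exactly on the set $\{\alpha=\alpha_0\}$. Put
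\[
G(x,y):=\sum_{n\geq0}P^n(x,y),\qquad g(z):=\sum_{n\geq0}\mu^{*n}(z),\qquad H(z,y):=\EE^z\int_0^\infty1_{\{Y_t=y\}}dt.
\]

Our first result holds for every index function.

\begin{theorem}\label{t:gen}
Assume (C1) and (C2). If $\alpha_0\geq1$, then $X$ is recurrent. If $\alpha_0<1$, then
\begin{equation}\label{eq:fact}
G(x,y)=\sum_{z\in\ZZ}g(x-z)H(z,y),\qquad x,y\in\ZZ,
\end{equation}
where both sides may be infinite. In particular, for $\alpha_0<1$ the chain $X$ is transient if and only if $\sum_z(1+|z|)^{\alpha_0-1}H(z,0)<\infty$.
\end{theorem}

When only two jump laws are used, $Y$ is a killed symmetric random walk, and the problem is solved completely. Let $\mu$ satisfy (C1) with $\alpha_0=\alpha<1$. Let $\nu$ be a law as in (C2) such that $1-\hat\nu(\xi)\asymp|\xi|^\beta$ on $[-\pi,\pi]$, where $\alpha<\beta\leq2$. For $A\subsetneq\ZZ$, let $X^A$ be the chain with
\[
f_x=\mu\quad\text{for }x\in A,\qquad f_x=\nu\quad\text{for }x\notin A.
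\]
Let $Z$ be the continuous-time symmetric random walk on $\ZZ$ with
\[
\EE^0e^{i\xi Z_t}=e^{-t\theta(\xi)},\qquad\theta(\xi):=\frac{1-\hat\nu(\xi)}{1-\hat\mu(\xi)}\asymp|\xi|^{\beta-\alpha},
\]
and put $T_A:=\inf\{t\geq0:Z_t\in A\}$. The walk $Z$ does not depend on $A$.

\begin{theorem}\label{t:two}
For every $A\subsetneq\ZZ$ and every $y\notin A$, the Green function of $X^A$ satisfies
\begin{equation}\label{eq:two}
G(y,y)=\EE^y\int_0^{T_A}g(Z_t-y)\,dt\asymp1+\int_1^\infty t^{-\frac{1-\alpha}{\beta-\alpha}}\,\PP^y(T_A>t)\,dt,
\end{equation}
with constants depending only on $\mu$ and $\nu$. Hence $X^A$ is always transient if $\beta<1$. If $\beta\geq1$, it is transient if and only if
\[
\EE^y\Big[T_A^{\frac{\beta-1}{\beta-\alpha}}\Big]<\infty\quad(\beta>1),\qquad\qquad\EE^y\log(1+T_A)<\infty\quad(\beta=1).
\]
\end{theorem}

\begin{corollary}\label{c:ex}
Let $\alpha<1\leq\beta\leq2$.
\begin{enumerate}
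\item[(i)] If $A\subseteq A'$ and $X^A$ is transient, then $X^{A'}$ is transient.
\item[(ii)] If $A$ is a half-line, then $X^A$ is recurrent if and only if $\alpha+\beta\geq2$.
\item[(iii)] If $\operatorname{dist}(x,A)\leq C(1+|x|)^\sigma$ for all $x$, where $0\leq\sigma<1\wedge(\beta-\alpha)$, then $X^A$ is transient.
\item[(iv)] If $|A\cap[-R,R]|\leq CR^{1-\sigma}$ for all $R\geq1$, where $\beta-\alpha<\sigma\leq1$, then $X^A$ is recurrent.
\end{enumerate}
\end{corollary}

Part (ii) recovers the known threshold and explains it: the equation $\alpha+\beta=2$ says that $(\beta-1)/(\beta-\alpha)$ equals the Sparre Andersen exponent $1/2$.

Parts (iii) and (iv) give a new phase transition. For $A=\{\pm n^k:n\in\N\}$ with an integer $k\geq2$, the chain is recurrent if $\beta-\alpha<1-1/k$ and transient if $\beta-\alpha>1-1/k$. For example, let $\alpha(x)=3/4$ in \eqref{eq:power} whenever $|x|$ is a positive perfect square. If $\alpha(x)=6/5$ at all other sites, the chain is recurrent. If $\alpha(x)=3/2$ at all other sites, it is transient. Thus lighter tails can destroy recurrence, and no criterion that is monotone in the index function can be exact.

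Our third theorem passes from periodic to arbitrary stationary environments. It needs no mixing, and the infimum of the index need not be attained.

\begin{theorem}\label{t:erg}
Let $\{f_x\}_{x\in\ZZ}$ be a stationary ergodic sequence of symmetric probability functions, each non-increasing on $\N$ and with $f_x(1)>0$. Suppose that for some $b<1$ and $c>0$, with positive probability,
\begin{equation}\label{eq:heavy}
\sum_{|j|>R}f_0(j)\geq cR^{-b}\qquad\text{for all }R\geq1.
\end{equation}
Then $X$ is transient in almost every environment.

If $f_x$ is given by \eqref{eq:power} with a stationary ergodic sequence $\{\alpha(x)\}_{x\in\ZZ}$, then $X$ is almost surely recurrent when $\alpha(0)\geq1$ almost surely, and almost surely transient otherwise.
\end{theorem}

For a constant index, homogenization in ergodic media was proved in \cite{kkm} by constructing an invariant measure for the environment seen from the particle. Theorem \ref{t:erg} does not need such a measure.

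Two limitations should be noted. First, (C1) and (C2) are not assumed in \cite{san1,san2}, so our theorems do not formally contain the results of those papers. Second, for a general index with three or more values, Theorem \ref{t:gen} is an exact reduction to a chain of lower index, but not an explicit test.

The idea behind Theorems \ref{t:gen} and \ref{t:two} is the formal identity
\[
(-\Delta)^{\alpha(x)/2}=(-\Delta)^{(\alpha(x)-\alpha_0)/2}\circ(-\Delta)^{\alpha_0/2}.
\]
It holds because the factor with constant coefficients stands on the right. Both factors have positive inverses, and for two values the first factor amounts to a symmetric Dirichlet problem on $A^c$.

Several auxiliary steps adapt classical arguments. We use the theorem of de Bruijn and Erd\H{o}s on log-convex renewal sequences \cite{dbe}, the single sign change argument of total positivity \cite{karlin}, and a maximal inequality in the manner of Pruitt \cite{pruitt}. The comparison between moments of a stopping time and the size of the stopped process goes back to Burkholder \cite{burkholder}; see \cite{bb} for stable processes. Theorem \ref{t:erg} combines the rising sun argument of F.~Riesz with the mass transport principle \cite[Chapter 8]{lp}.

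Section 2 collects four lemmas. Sections 3, 4 and 5 contain the proofs of the three theorems. Section 6 gives versions of Theorems \ref{t:gen} and \ref{t:two} for subordinate chains on other state spaces, including the real line.

We write $\N=\{1,2,\dots\}$, $\ZZ_+=\N\cup\{0\}$ and $B_R=[-R,R]\cap\ZZ$. The relation $\asymp$ means that the ratio of the two sides lies between two positive constants. The constants $c,C$ may change from line to line. For a finite set $B$, $\tau_B$ is the exit time from $B$, and $G_B$ is the Green function of $X$ killed at $\tau_B$.

\section{Preliminary and auxiliary results}

Put $\psi:=1-\hat\mu$. By (C1), $\psi(\xi)\asymp|\xi|^{\alpha_0}$ on $[-\pi,\pi]$. The potential kernel of the random walk with jump law $\mu$ is
\[
a(z):=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos z\xi}{\psi(\xi)}\,d\xi.
\]
If $\alpha_0\geq1$, then $a(z)\to\infty$ as $|z|\to\infty$, by the Riemann--Lebesgue lemma. If $\alpha_0<1$, then
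\[
g(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos z\xi}{\psi(\xi)}\,d\xi=g(0)-a(z),
\]
and $g(z)\to0$.

\begin{lemma}\label{l:conc}
The function $a$ is concave and non-decreasing on $\ZZ_+$. If $\alpha_0<1$, then $g$ is non-increasing on $\ZZ_+$ and $g(z)\asymp(1+|z|)^{\alpha_0-1}$.
\end{lemma}

\begin{proof}
Let $\{S_n\}$ be the walk with jump law $\mu$ started at $0$, and let $\tau:=\inf\{n:S_n>0\}$. Fix $\lambda\in(0,1)$ and put $p_k:=\EE[\lambda^\tau;S_\tau=k]$ for $k\in\N$. By symmetry, the Wiener--Hopf factorization \cite[Section 17]{spitzer} reads
\begin{equation}\label{eq:wh}
1-\lambda\hat\mu(\xi)=c_\lambda\Big|1-\sum_{k\geq1}p_ke^{ik\xi}\Big|^2,\qquad c_\lambda>0.
\end{equation}
Decomposing at the last step gives
\[
p_k=\sum_{n,i\geq0}\lambda^{n+1}\PP(\tau>n,\,S_n=-i)\,\mu(k+i).
\]
Sums of log-convex sequences are log-convex. Hence $\{p_k\}_{k\geq1}$ is positive and log-convex.

Define $v_{-1}:=0$, $v_0:=1$ and $v_n:=\sum_{k=1}^np_kv_{n-k}$ for $n\geq1$. Then $\{v_n\}_{n\geq0}$ is log-convex \cite{dbe}. We recall the proof. First, $v_0v_2-v_1^2=p_2>0$. Let $n\geq2$, and suppose that $v_k/v_{k-1}$ is non-decreasing for $1\leq k\leq n$. The numbers $d_k:=v_{n-1}v_{n-k}-v_nv_{n-k-1}$ are non-positive for $1\leq k<n$, and the recursion gives
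\[
\sum_{k=1}^np_kd_k=0,\qquad\sum_{k=1}^np_{k+1}d_k=v_{n-1}v_{n+1}-v_n^2.
\]
Therefore
\[
v_{n-1}v_{n+1}-v_n^2=\sum_{k=1}^{n-1}\Big(p_{k+1}-\frac{p_{n+1}}{p_n}p_k\Big)d_k\geq0,
\]
which completes the induction.

By \eqref{eq:wh}, the function $g_\lambda:=\sum_n\lambda^n\mu^{*n}$ satisfies $g_\lambda(z)=c_\lambda^{-1}\sum_{n\geq0}v_nv_{n+z}$ for $z\geq0$. So it is convex on $\ZZ_+$. Since $1-\lambda\hat\mu\geq\lambda\psi$, dominated convergence gives $a=\lim_{\lambda\uparrow1}(g_\lambda(0)-g_\lambda)$. Thus $a$ is concave on $\ZZ_+$. Being non-negative, it is also non-decreasing.

Now let $\alpha_0<1$. Then $g=g(0)-a$ is non-increasing on $\ZZ_+$. For $R\in\N$,
\[
\sum_z\Big(1-\frac{|z|}R\Big)_+g(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\sin^2(R\xi/2)}{R\sin^2(\xi/2)}\frac{d\xi}{\psi(\xi)}\asymp R^{\alpha_0}.
\]
Hence $\sum_{|z|\leq R}g(z)\asymp R^{\alpha_0}$, and monotonicity gives $g(R)\leq CR^{\alpha_0-1}$. For a large fixed $K\in\N$ it also gives
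\[
2KR\,g(R)\geq\sum_{R<|z|\leq KR}g(z)\geq c(KR)^{\alpha_0}-CR^{\alpha_0}\geq R^{\alpha_0}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:quot}
Let $f$ be a symmetric probability function as in (C2). Put $\theta_f:=(1-\hat f)/\psi$ and
\[
m(z):=\sum_{j\in\ZZ}f(j)\big(a(z+j)-a(z)\big).
\]
Then $0<m(0)\leq1/(2\mu(1))$, and $r(z):=-m(z)\geq0$ for $z\neq0$. Moreover, $\kappa:=m(0)-\sum_{z\neq0}r(z)\geq0$ and
\[
\theta_f(\xi)=\kappa+\sum_{z\neq0}(1-\cos z\xi)\,r(z),\qquad0<|\xi|\leq\pi.
\]
\end{lemma}

\begin{proof}
By (C2), $0<\theta_f\leq f(1)/\mu(1)\leq1/(2\mu(1))$. Put
\[
D_j(z):=a(z+j)+a(z-j)-2a(z)=\frac1{2\pi}\int_{-\pi}^\pi\cos(z\xi)\,\frac{2(1-\cos j\xi)}{\psi(\xi)}\,d\xi.
\]
Then $m(z)=\sum_{j\geq1}f(j)D_j(z)$ converges absolutely and is the $z$-th Fourier coefficient of $\theta_f$. This gives the bounds on $m(0)$. Taking $f=\mu$, we also see that $\sum_{j\geq1}\mu(j)D_j(z)=0$ for $z\neq0$.

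Fix $z\geq1$. For $j\leq z$ we have $D_j(z)\leq0$, by concavity. For $j\geq z$, the quantity $D_j(z)=a(j+z)+a(j-z)-2a(z)$ is non-decreasing in $j$. So there is $J\geq1$ such that $D_j(z)\leq0$ for $j\leq J$ and $D_j(z)\geq0$ for $j>J$. (If no $D_j(z)$ is positive, then they all vanish.) Consequently,
\[
m(z)=\sum_{j\geq1}\Big(\frac{f(j)}{\mu(j)}-\frac{f(J)}{\mu(J)}\Big)\mu(j)D_j(z)\leq0,
\]
because every term is non-positive.

The Fej\'er means of $\theta_f$ at $0$ are non-negative, so $\sum_{z\neq0}r(z)\leq m(0)$. The Fourier series of $\theta_f$ therefore converges absolutely, and the last formula follows.
\end{proof}

This proves \eqref{eq:quot}. We write $m_x$ for the function $m$ associated with $f_x$. If $\alpha_0<1$, then $a=g(0)-g$, and so
\begin{equation}\label{eq:mg}
g-f_x*g=m_x,\qquad g-\mu*g=\delta_0.
\end{equation}

In the next lemma the state space is $\ZZ$ or $\R^d$.

\begin{lemma}\label{l:stop}
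Let $Z$ be a symmetric compound Poisson process with $Z_0=0$ and $\EE e^{i\xi\cdot Z_t}=e^{-t\theta(\xi)}$, where $\theta(\xi)\leq C|\xi|^\gamma$ for all $\xi$ and some $\gamma>0$. Let $T\leq\infty$ be a stopping time of a filtration with respect to which $Z$ is a L\'evy process, and put $q(t):=\PP(T>t)$.
\begin{enumerate}
\item[(i)] For all $t,R>0$, we have $\PP(|Z_{t\wedge T}|\geq R)\leq CR^{-\gamma}\int_0^tq(s)\,ds$.
\item[(ii)] Let $\rho>0$. Let $F$ be a bounded measurable function such that $F(z)\geq c(1+|z|)^{-\rho\gamma}$ for all $z$, and $\sup_x\EE F(x+Z_t)\leq Ct^{-\rho}$ for all $t>0$. Then
\[
1+\EE\int_0^TF(Z_t)\,dt\asymp1+\int_1^\infty t^{-\rho}q(t)\,dt.
\]
\end{enumerate}
The constants do not depend on $T$.
\end{lemma}

\begin{proof}
(i) It is enough to treat each coordinate separately, so let $d=1$. By Dynkin's formula,
\[
\EE[1-\cos\xi Z_{t\wedge T}]=\theta(\xi)\,\EE\int_0^{t\wedge T}\cos(\xi Z_s)\,ds\leq C|\xi|^\gamma\int_0^tq(s)\,ds.
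\]
Average this over $\xi\in[0,2/R]$. The average of $1-\cos\xi z$ is at least $1/2$ when $|z|\geq R$, which proves (i).

(ii) The Markov property at time $t/2$ gives $\EE[F(Z_t);T>t]\leq Ct^{-\rho}q(t/2)$. Together with the boundedness of $F$, this proves the upper bound.

For the lower bound let $K,t\geq1$, and apply (i) with $R=Kt^{1/\gamma}$:
\[
\EE[F(Z_t);T>t]\geq cK^{-\rho\gamma}t^{-\rho}\Big(q(t)-\frac{C}{K^\gamma t}\int_0^tq(s)\,ds\Big).
\]
Put $I_N:=\int_1^Nt^{-\rho}q(t)\,dt$. By Fubini's theorem,
\[
\int_1^Nt^{-\rho-1}\int_0^tq(s)\,ds\,dt\leq\frac{1+I_N}\rho.
\]
Fix $K$ with $CK^{-\gamma}/\rho\leq1/2$. Then $\EE\int_0^TF(Z_t)\,dt\geq\frac c2K^{-\rho\gamma}(I_N-1)$ for every $N$. Let $N\to\infty$.
\end{proof}

The last lemma is a mean value inequality. It does not use (C1) or (C2).

\begin{lemma}\label{l:mean}
Suppose that every $f_x$ is symmetric and non-increasing on $\N$, with $f_x(1)>0$. Let $n\in\N$, and let $u\geq0$ be summable with $Pu=u$ on $B_n$. Then
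\[
u(0)\leq\frac1n\sum_zu(z).
\]
\end{lemma}

\begin{proof}
Let $\lambda:=n^{-1}\sum_zu(z)$; we may assume $\lambda>0$. The function $S(z):=\lambda z+\sum_{i\geq z}u(i)$ on $\N$ satisfies $S(1)\leq\lambda(n+1)$ and $S(z)\geq\lambda z$. So it attains its minimum at some $z^+\leq n+1$, and then
\begin{equation}\label{eq:sun}
\sum_{i=z^+}^{z^++k}(u(i)-\lambda)\leq0\qquad\text{for all }k\geq0.
\end{equation}
Choose $z^-\in[-n-1,-1]$ symmetrically, and let $B:=(z^-,z^+)\cap\ZZ\subseteq B_n$. The exit law
\[
\pi(z):=\PP^0(X_{\tau_B}=z)=\sum_{x\in B}G_B(0,x)f_x(z-x),\qquad z\notin B,
\]
is non-increasing for $z\geq z^+$. Summation by parts and \eqref{eq:sun} give $\sum_{z\geq z^+}\pi(z)(u(z)-\lambda)\leq0$. The same holds for the sum over $z\leq z^-$. By optional stopping, $u(0)=\sum_z\pi(z)u(z)\leq\lambda$.
\end{proof}

\section{Proof of Theorem \ref{t:gen}}

\begin{proof}[Proof of Theorem \ref{t:gen}]
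By Lemma \ref{l:quot}, $Pa(x)-a(x)=m_x(x)\leq0$ for $x\neq0$. If $\alpha_0\geq1$, then $a$ tends to infinity, and $X$ is recurrent by the Foster--Lyapunov criterion.

Now let $\alpha_0<1$. By translation it suffices to prove \eqref{eq:fact} for $y=0$. Put $h:=H(\cdot,0)$ and $u:=g*h$. The generator of $Y$ is $-M$, where
\[
M\varphi(x):=\sum_zm_x(x-z)\varphi(z).
\]

\smallskip
\emph{Step 1: $G(\cdot,0)\leq u$.} Let $B\ni0$ be a finite interval. Let $h_B(z)$ be the expected time that $Y$, started at $z$, spends at $0$ before leaving $B$. Since $m_x(0)>0$, at every site $Y$ has a positive rate of being killed or of jumping to the right. Hence $h_B$ is finite. It vanishes off $B$, satisfies $Mh_B=\delta_0$ on $B$, and increases to $h$ as $B\uparrow\ZZ$.

Put $u_B:=g*h_B$. Let $\tilde X$ be the chain which uses $f_x$ for $x\in B$ and $\mu$ for $x\notin B$, and let $\tilde P$ be its kernel. By \eqref{eq:mg}, $u_B-\tilde Pu_B$ equals $Mh_B$ on $B$ and $h_B$ off $B$. Thus
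\begin{equation}\label{eq:uB}
u_B-\tilde Pu_B=\delta_0\qquad\text{on }\ZZ.
\end{equation}
The function $u_B$ is bounded, and $\tilde P=P$ on $B$. So optional stopping gives
\begin{equation}\label{eq:stop}
u_B(x)=G_B(x,0)+\EE^x[u_B(X_{\tau_B})],\qquad x\in B.
\end{equation}
Letting $B\uparrow\ZZ$, we get $G(\cdot,0)\leq u$.

\smallskip
\emph{Step 2: $u(0)\leq CG(0,0)$.} Take $B=B_n$ with $n\geq1$. The function $u_B$ vanishes at infinity. By \eqref{eq:uB} and the maximum principle, its maximum is $s:=u_B(0)$.

By Lemma \ref{l:conc}, there is an integer $K\geq2$ such that $g(Kn-n)\leq g(n)/2$ for all $n$. Since $h_B$ is supported in $B_n$, we have $s\geq g(n)\sum_zh_B(z)$. Hence
\[
u_B(x)\leq g(Kn-n)\sum_zh_B(z)\leq s/2\qquad\text{for }|x|>Kn.
\]

Next let $n<x\leq Kn$. The function $\varphi(z):=(z\vee0)\wedge2Kn$ satisfies
\[
\varphi(z+j)+\varphi(z-j)\geq2\varphi(z)\qquad\text{for }0<z\leq Kn,\ j\geq0.
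\]
All jump laws are symmetric, so $\varphi(\tilde X)$ is a submartingale until $\tilde X$ leaves $(0,Kn]$. Started at $x$, the chain $\tilde X$ therefore leaves this interval to the right with probability at least $x/(2Kn)\geq1/(2K)$. By \eqref{eq:uB}, $u_B(\tilde X)$ is a martingale up to the same time. Hence
\[
u_B(x)\leq\Big(1-\frac1{4K}\Big)s.
\]
The same argument applies for $-Kn\leq x<-n$, so this bound holds for all $x\notin B$. Inserting it in \eqref{eq:stop} gives $s\leq4KG(0,0)$. Now let $n\to\infty$.

\smallskip
\emph{Step 3: equality.} If $G(0,0)=\infty$, then $G(\cdot,0)\equiv\infty$ by irreducibility, and Step 1 gives \eqref{eq:fact}. Otherwise $u(0)=\sum_zg(z)h(z)<\infty$ by Step 2. By Lemma \ref{l:conc},
\[
\frac1n\sum_{|x|\leq2n}g(x-z)\leq C(n\vee|z|)^{\alpha_0-1}\leq C'g(z).
\]
Dominated convergence gives $n^{-1}\sum_{|x|\leq2n}u(x)\to0$. So there are $z_n^+\in(n,2n]$ and $z_n^-\in[-2n,-n)$ with $u(z_n^\pm)\to0$.

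Take $B=(z_n^-,z_n^+)\cap\ZZ$. Since $g$ is monotone and $h_B$ is supported in $B$, the function $u_B$ is non-increasing on $[z_n^+,\infty)$ and non-decreasing on $(-\infty,z_n^-]$. Also $u_B\leq u$. Hence the last term in \eqref{eq:stop} is at most $u(z_n^+)\vee u(z_n^-)$. Letting $n\to\infty$ gives $u\leq G(\cdot,0)$, which proves \eqref{eq:fact}.

The criterion for transience follows from \eqref{eq:fact} and Lemma \ref{l:conc}.
\end{proof}

\section{Proof of Theorem \ref{t:two}}

Throughout this section $\gamma:=\beta-\alpha$ and $\rho:=(1-\alpha)/\gamma$.

\begin{proof}[Proof of Theorem \ref{t:two}]
For $x\in A$ the quotient \eqref{eq:quot} equals $1$, so $Y$ is killed at $x$ without jumping. For $x\notin A$ it equals $\theta$. Since $\theta(0+)=0$, there is no killing off $A$. Thus $Z$ is well defined, and $Y$ moves as $Z$ until it enters $A$. For $y\notin A$ and all $z$,
\[
H(z,y)=\EE^z\int_0^{T_A}1_{\{Z_t=y\}}dt=\EE^y\int_0^{T_A}1_{\{Z_t=z\}}dt,
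\]
where the second equality holds because $Z$ is symmetric. Inserting this in \eqref{eq:fact} gives the identity in \eqref{eq:two}.

We now apply Lemma \ref{l:stop}(ii) to $Z-y$ with $F=g$. The lower bound on $F$ is in Lemma \ref{l:conc}, because $\rho\gamma=1-\alpha$. The other hypothesis holds because
\[
\EE^0g(x+Z_t)=\frac1{2\pi}\int_{-\pi}^\pi\cos(x\xi)\frac{e^{-t\theta(\xi)}}{\psi(\xi)}\,d\xi\leq C\int_0^\infty e^{-ct\xi^\gamma}\xi^{-\alpha}\,d\xi\leq Ct^{-\rho}.
\]
As $G(y,y)\geq1$, this proves \eqref{eq:two}. The remaining statements follow from $1-\rho=(\beta-1)/(\beta-\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
(i) This follows from $T_{A'}\leq T_A$, the case $A'=\ZZ$ being trivial.

(ii) We may take $A=\{x<0\}$ and $y=0$. A non-degenerate symmetric random walk stays non-negative for $n$ steps with probability of order $n^{-1/2}$ \cite[Section XII.7]{feller}. Hence $\PP^0(T_A>t)\asymp t^{-1/2}$ for $t\geq1$. The integral in \eqref{eq:two} then diverges if and only if $\rho\leq1/2$, that is, $\alpha+\beta\geq2$.

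For the other two parts put $Q_t(z):=\PP^0(Z_t=z)$. Fourier inversion gives
\begin{equation}\label{eq:heat}
Q_t(0)\asymp(1+t)^{-1/\gamma},\qquad0\leq Q_t(0)-Q_t(z)\leq Cz^2t^{-3/\gamma}.
\end{equation}

(iii) After a translation, $0\notin A$. Let $\ell\geq2$ and $L:=C_1\ell^\gamma$, where $C_1$ is a large constant. By \eqref{eq:heat}, $Q_t(z)\geq ct^{-1/\gamma}$ whenever $|z|\leq\ell$ and $t\geq L$. If $w\in A$ and $|x-w|\leq\ell$, the strong Markov property at the first visit to $w$ gives
\begin{equation}\label{eq:hit}
\PP^x(T_A\leq2L)\geq\frac{\int_L^{2L}Q_t(w-x)\,dt}{\int_0^{2L}Q_t(0)\,dt}\geq\frac{cL}{\ell^{1\vee\gamma}\log\ell}.
\end{equation}

Since $\sigma<1\wedge\gamma$, there is $\varepsilon>0$ with $(1+\varepsilon)\sigma(1\vee\gamma)<\gamma$. For large $t$ put $R:=t^{(1+\varepsilon)/\gamma}$ and $\ell:=2+C(1+R)^\sigma$. Every point of $B_R$ is within distance $\ell$ of $A$, and $\ell^{1\vee\gamma}\log\ell\leq t^{1-\delta}$ for some $\delta>0$. Let $\tau$ be the exit time of $Z$ from $B_R$. Applying \eqref{eq:hit} on $\lfloor t/2L\rfloor$ consecutive time intervals, we get
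\[
\PP^0(T_A\wedge\tau>t)\leq e^{-ct^\delta}.
\]
Put $q(t):=\PP^0(T_A>t)$. Lemma \ref{l:stop}(i), applied to the stopping time $T_A\wedge\tau$, bounds $\PP^0(\tau\leq t\wedge T_A)$. Altogether, for large $t$,
\[
q(t)\leq e^{-ct^\delta}+Ct^{-1-\varepsilon}\int_0^tq(s)\,ds.
\]
By Gronwall's inequality, $\int_0^\infty q(t)\,dt<\infty$. So the integral in \eqref{eq:two} converges.

(iv) Choose $\varepsilon>0$ with $\varepsilon(1-\sigma)<\sigma-\gamma$. For $t\geq1$ put $R:=t^{(1+\varepsilon)/\gamma}$. By Lemma \ref{l:stop}(i), the probability that $Z$, started at $0$, leaves $B_R$ by time $2t$ is at most $Ct^{-\varepsilon}$.

Each visit of $Z$ to a site lasts at least one unit of time with a fixed positive probability. So, by \eqref{eq:heat}, the probability that $Z$ is in $A\cap B_R$ at some time in $[t,2t]$ is at most
\[
C\int_t^{2t+1}\sum_{z\in A\cap B_R}Q_s(z)\,ds\leq Ct^{1-1/\gamma}R^{1-\sigma}=Ct^{(\gamma-\sigma+\varepsilon(1-\sigma))/\gamma}.
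\]
Both bounds are summable along $t=2^k$. By the Borel--Cantelli lemma, $Z$ almost surely stays out of $A$ from some time on. The Markov property then gives a point $y\notin A$ with $\PP^y(T_A=\infty)>0$. Since $\rho\leq1$, the integral in \eqref{eq:two} diverges.
\end{proof}

\begin{remark}
The same proof covers all mixtures $f_x=p(x)\mu+(1-p(x))\nu$, where $p:\ZZ\to[0,1]$ is arbitrary. In this case $Y$ is a time change of the walk $Z$ killed at rate $p/(1-p)\in[0,\infty]$. If $p(y)<1$, then $(1-p(y))H(z,y)$ is the symmetric Green function of this killed walk. So the criterion of Theorem \ref{t:two} holds with $T_A$ replaced by the killing time.
\end{remark}

\section{Proof of Theorem \ref{t:erg}}

\begin{proof}[Proof of Theorem \ref{t:erg}]
Write $\mathbf E$ for expectation over the environment. Let $A$ be the set of sites $x$ such that $f_x$ satisfies the bound in \eqref{eq:heavy}.

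The function $G_{B_{2n}}(\cdot,0)-G_{B_n}(\cdot,0)$ is non-negative, finitely supported, and harmonic on $B_n$. Moreover, $B_{2n}\subseteq z+B_{4n}$ for $z\in B_{2n}$. So Lemma \ref{l:mean} gives
\begin{equation}\label{eq:incr}
G_{B_{2n}}(0,0)-G_{B_n}(0,0)\leq\frac1n\sum_zG_{B_{2n}}(z,0)\leq\frac1n\sum_zG_{z+B_{4n}}(z,0).
\end{equation}
Shifting the environment by $z$ in the $z$-th term, we obtain from stationarity that
\[
\mathbf E\Big[1_A(0)\sum_zG_{z+B_{4n}}(z,0)\Big]=\mathbf E\Big[\sum_{y\in A}G_{B_{4n}}(0,y)\Big].
\]
The sum on the right is the expected number of visits to $A$ before time $\tau_{B_{4n}}$. Each such visit is followed, with probability at least $c(8n)^{-b}$, by a jump longer than $8n$. Such a jump leaves $B_{4n}$. Hence the sum is at most $(8n)^b/c$ in every environment. With \eqref{eq:incr}, this yields
\[
\mathbf E\big[1_A(0)\big(G_{B_{2n}}(0,0)-G_{B_n}(0,0)\big)\big]\leq Cn^{b-1}.
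\]
The right-hand side is summable along $n=2^k$, and $G_{B_1}(0,0)$ is finite. So $G(0,0)<\infty$ almost surely on the event $\{0\in A\}$, which has positive probability. By irreducibility, transience is a shift-invariant event. By ergodicity, it has probability one.

Now let $f_x$ be given by \eqref{eq:power}. If $\alpha(0)<1$ with positive probability, then \eqref{eq:heavy} holds with positive probability for suitable $b<1$ and $c>0$, and $X$ is almost surely transient. Otherwise, almost surely $\alpha(x)\geq1$ for all $x$. Then (C1) and (C2) hold with $\mu(j)$ proportional to $|j|^{-2}$, and $X$ is recurrent by Theorem \ref{t:gen}.
\end{proof}

\section{Continuous state case}

For chains obtained by discrete subordination (see \cite{bsc} for a constant index), the factorization holds on any state space. For $s\in[0,1]$ write
\[
1-(1-t)^s=\sum_{n\geq1}c_n(s)t^n.
\]
The coefficients $c_n(s)$ are non-negative, and they sum to $1$ if $s>0$. Let $P_0$ be a Markov kernel on a measurable space $E$, let $\alpha_0>0$, and let $\alpha:E\to[\alpha_0,2]$ be measurable. Define
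\[
P(x,\cdot):=\sum_{n\geq1}c_n\Big(\frac{\alpha(x)}2\Big)P_0^n(x,\cdot),\qquad R(x,\cdot):=\sum_{n\geq1}c_n\Big(\frac{\alpha(x)-\alpha_0}2\Big)P_0^n(x,\cdot).
\]
Put $U:=\sum_{n\geq0}P^n$ and $U_0:=\sum_{n\geq0}b_nP_0^n$, where $(1-t)^{-\alpha_0/2}=\sum_{n\geq0}b_nt^n$.

\begin{proposition}\label{p:sub}
The identity $U=U_0\sum_{n\geq0}R^n$ holds between non-negative kernels.
\end{proposition}

\begin{proof}
For $t\in(0,1)$, define $P_{(t)}$ and $R_{(t)}$ by replacing $P_0$ with $tP_0$. These kernels have total mass at most $t$. Multiplying power series separately for each $x$, we get
\[
I-P_{(t)}=(I-R_{(t)})(I-tP_0)^{\alpha_0/2}
\]
on bounded measurable functions. All three operators are invertible, so
\[
\sum_{n\geq0}P_{(t)}^n=\Big(\sum_{n\geq0}b_nt^nP_0^n\Big)\sum_{n\geq0}R_{(t)}^n.
\]
Let $t\uparrow1$ and use monotone convergence.
\end{proof}

Now let $E=\R^d$, and let $P_0$ be the kernel of the standard Gaussian random walk. The jump law at $x$ has characteristic function $1-(1-e^{-|\xi|^2/2})^{\alpha(x)/2}$. If $\alpha(x)<2$, its density is asymptotic to a multiple of $|y|^{-d-\alpha(x)}$. For $d=1$ this is the kind of chain considered in \cite{san1,san2}.

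\begin{theorem}\label{t:cont}
Let $0<\alpha<\beta\leq2$ and $\alpha<d$. Let the index equal $\alpha$ on a Borel set $A\subseteq\R^d$ and $\beta$ on $A^c$. Let $K\subseteq A^c$ be a bounded Borel set of positive Lebesgue measure. Let $Z$ be the compound Poisson process with exponent $\theta(\xi)=(1-e^{-|\xi|^2/2})^{(\beta-\alpha)/2}$, and let $T_A$ be its hitting time of $A$. Then the chain with kernel $P$ is transient if and only if
\[
\int_K\int_1^\infty t^{-\frac{d-\alpha}{\beta-\alpha}}\,\PP^y(T_A>t)\,dt\,dy<\infty.
\]
\end{theorem}

\begin{proof}
We have $P(x,\cdot)\geq\frac\alpha2P_0(x,\cdot)$. So the chain is Lebesgue irreducible and bounded sets are small. By \cite[Theorem 8.0.1]{mt}, $U(\cdot,K)$ is identically infinite if the chain is recurrent, and bounded if it is transient. Thus transience is equivalent to $\int_KU(x,K)\,dx<\infty$.

Take $\alpha_0=\alpha$ and put $F:=U_01_K$. The kernel $R$ vanishes on $A$. On $A^c$ it is the jump kernel of $Z$, and $Z$ jumps at rate $1$. Both $U_0$ and the restriction of $R$ to $A^c$ are symmetric with respect to Lebesgue measure. Hence Proposition \ref{p:sub} gives
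\[
\int_KU(x,K)\,dx=\int_{\R^d}F(z)\sum_{n\geq0}R^n(z,K)\,dz=\int_K\EE^y\int_0^{T_A}F(Z_t)\,dt\,dy.
\]

It remains to check the hypotheses of Lemma \ref{l:stop}(ii), with $\gamma=\beta-\alpha$ and $\rho=(d-\alpha)/\gamma$. Since $b_n\asymp n^{\alpha/2-1}$, the terms of $U_0$ with $n$ of order $(1+|z|)^2$ give $F(z)\geq c(1+|z|)^{\alpha-d}$. Next choose a Schwartz function $\varphi\geq1_K$. For all $x$ and $t\geq0$,
\[
\EE^0F(x+Z_t)\leq C\int_{\R^d}\frac{|\hat\varphi(\xi)|\,e^{-t\theta(\xi)}}{(1-e^{-|\xi|^2/2})^{\alpha/2}}\,d\xi\leq C(1+t)^{-\rho}.
\]
So the lemma applies to $Z-y$ and $F(y+\cdot)$, uniformly in $y\in K$. Integrating its conclusion over $K$ proves the theorem.
\end{proof}

For $d=1$, this is the moment criterion of Theorem \ref{t:two}, averaged over the starting point. For $d=2$ and $\beta=2$, it identifies the sets on which heavy-tailed steps make the planar Gaussian walk transient: they are those with $\int_K\EE^y\log(1+T_A)\,dy<\infty$.

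\end{document}
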